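\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Recovery from one modified scattering state]{Recovery of an $L^p$ nonlinearity from \\ a single modified scattering state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Murphy proved that the small-data modified scattering map of the one-dimensional equation
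\[
(i\partial_t+\Delta)u=[1+a]|u|^2u
\]
determines $a$, provided $a\in W^{1,1}$ and $xa\in L^2$. We construct this map for all $a\in L^1+L^p$ with $p<\infty$, which is the full range of $p$. We then prove that a single value of the map determines $a$, and that only the modulus of this value at high frequencies is needed. The initial datum may be any small element of a dense $G_\delta$ subset of $H^{1,1}$ that does not depend on $a$. For bounded coefficients, if the phase is also known, one may use every small nonvanishing datum whose derivative is nowhere better than square integrable.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse scattering problem for
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=[1+a]|u|^2u,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $x\in\R$ and $a=a(x)$ is an unknown real function. Chen and Murphy \cite{CM} constructed the small-data modified scattering map of \eqref{nls} under the hypotheses
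\begin{equation}\label{CM-class}
a\in L^1\cap L^\infty,\qquad xa\in L^2,\qquad \partial_xa\in L^1,
\end{equation}
and showed that knowledge of this map on a ball determines $a$. We remove the regularity hypothesis, allow arbitrarily slow polynomial decay, and recover $a$ from one solution.

\begin{definition}[Short-range]\label{D:short}
A function $a:\R\to\R$ is \emph{short-range} if $a\in L^1+L^p$ for some $1\leq p<\infty$.
\end{definition}

The first task is to solve the direct problem for this class.

\begin{theorem}[Modified scattering]\label{T1}
Let $a$ be short-range. There exist $\eps_0,\nu>0$ such that if $\eps:=\|u_0\|_{H^{1,1}}<\eps_0$, then \eqref{nls} has a unique solution $u\in C_tL_x^2\cap L^4_{t,\mathrm{loc}}L_x^\infty$ on $[0,\infty)$. It obeys $\|u(t)\|_{L^\infty}\lesssim\eps\langle t\rangle^{-\frac12}$, and there is $w_+\in L^\infty$ such that
\begin{equation}\label{modified}
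\biggl\|\exp\biggl\{i\int_0^t|\F e^{-is\Delta}u(s)|^2\tfrac{ds}{2s+1}\biggr\}\F e^{-it\Delta}u(t)-w_+\biggr\|_{L^\infty_\xi}\lesssim\eps t^{-\nu}\qtq{for}t\geq1.
\end{equation}
\end{theorem}

The theorem fails for $p=\infty$. Indeed, for $a\equiv-1$ the corrected profile in \eqref{modified} is $(2t+1)^{\frac i2|\hat u_0|^2}\hat u_0$, which has no limit unless $u_0=0$.

\begin{definition}[Modified scattering map]\label{D:map}
For short-range $a$, let $\mathcal B_a$ be the open ball in $H^{1,1}$ centered at zero with sufficiently small radius $\eps_0=\eps_0(a)$. As in \cite{CM}, we define $S_a:\mathcal B_a\to L^\infty$ by $S_a(u_0)=w_+$.
\end{definition}

Our main result is the following.

\begin{theorem}[The modulus of one state determines the nonlinearity]\label{T2}
There is a dense $G_\delta$ set $\mathcal G\subset H^{1,1}$, invariant under multiplication by nonzero scalars, with the following property. Let $a$ and $b$ be short-range. If for one $u_0\in\mathcal G\cap\mathcal B_a\cap\mathcal B_b$ we have
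\[
|S_a(u_0)(\xi)|=|S_b(u_0)(\xi)|\quad\text{for all sufficiently large }|\xi|,
\]
then $a=b$ almost everywhere.
\end{theorem}

The set $\mathcal G$ is fixed before $a$ and $b$ are chosen, and the amplitude of $u_0$ is not sent to zero. The proof gives a reconstruction formula, \eqref{reconstruction} below. Since $\mathcal G$ meets every ball, Theorem~\ref{T2} contains the uniqueness theorem of \cite{CM}.

If the coefficients are bounded and the phase is known, genericity can be replaced by an explicit condition. Let $Z(u_0)$ be the closed set of points $x_0$ such that $u_0'\notin L^r(I)$ for every $r>2$ and every open interval $I\ni x_0$.

\begin{theorem}[Recovery from any rough datum]\label{T3}
Let $a$ and $b$ be bounded and short-range, and let $u_0\in\mathcal B_a\cap\mathcal B_b$ be arbitrary. If $S_a(u_0)(\xi)=S_b(u_0)(\xi)$ for all sufficiently large $|\xi|$, then $a=b$ almost everywhere on $Z(u_0)\cap\{u_0\neq0\}$.
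\end{theorem}

For example, let $\{x_n\}_{n\geq1}$ enumerate the rationals and put
\[
u_0(x)=\eps e^{-x^2}\biggl[1+\sum_{n\geq1}2^{-n}\int_{-\infty}^xh(y-x_n)\,dy\biggr],\qquad h(y)=\frac{1_{(0,\frac12)}(y)}{y^{1/2}|\log y|}.
\]
This datum is positive and has $Z(u_0)=\R$. For any one sufficiently small $\eps>0$ it therefore distinguishes two given bounded short-range coefficients, in particular any two satisfying \eqref{CM-class}. Both inverse theorems rely on the roughness of $u_0$. We do not know whether a single smooth datum, such as a Gaussian, determines $a$.

The recovery of a nonlinearity from an ordinary scattering map goes back to \cite{MorStr,Strauss}. See \cite{Weder,Watanabe,Murphy,KMV} for later work on Schr\"odinger equations, \cite{CG} for singular coefficients in dimensions $d\geq3$, and \cite{Sun} for recovery from a neighborhood of a large datum. For modified scattering, the result of \cite{CM} was followed by a logarithmic stability estimate \cite{CM2}, and by uniqueness and H\"older stability in the presence of a repulsive delta potential \cite{Xie}. These three papers assume \eqref{CM-class} and use infinitely many solutions. The idea of packing infinitely many probes into one input is known for linear wave equations \cite{HLO,FK}. In our setting the probes interact, and the potential that they see is created by the solution itself.

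We next describe the proof of Theorem~\ref{T1}. The term $|u|^2u$ is treated as in \cite{HN,KaPu}: we control the profile $f(t)=e^{-it\Delta}u(t)$ with slightly more than half a weight, and use an integrating factor. The difficulty is the term $a|u|^2u$, since $a$ cannot be differentiated and need not be integrable. In the time variable $\tau=\frac1{4t}$, the kernel of this term has a phase that is linear in $\tau$. Integration over $t\sim T$ then gains a negative power of $T$ whenever $p<\infty$ (Lemma~\ref{L:trilinear}). Estimating the cubic interaction of profiles in $L^1$ through its kernel is an idea of Zhou \cite{Zhou}. We pass from free waves to the solution by a version of the transference principle (see \cite[Section~2.6]{Tao}).

For the inverse problem we replace the small-amplitude expansion of \cite{CM} by a high-frequency expansion for a fixed datum. Put $V=(1+a)|u_0|^2$, and let $u_{0,N}$ be the part of $u_0$ at frequencies of size $N$. Proposition~\ref{P:Sa} says, roughly, that for $\xi\sim N$,
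\[
S_a(u_0)\approx\hat u_0+\frac1{\xi^2}\F[Vu_0]-\frac i\xi\F\biggl[u_{0,N}(x)\int_x^\infty V\biggr]+\text{a reflected wave}.
\]
The third term is the phase shift of a fast wave crossing the potential $2V$, familiar from the high-velocity method \cite{EW,Watanabe,Murphy,MZ}. To obtain it without regularity of $a$ we take differences in time rather than in space, in the spirit of \cite{Kato}. If $a$ is bounded and $u_0$ is rough, the third term is the most singular correction, and this leads to Theorem~\ref{T3}. For general $a$ and $u_0\in H^1$, the second term can be larger than the third. The data in $\mathcal G$ therefore contain pairs of wave packets at frequencies $\pm N$, arranged so that the second term cancels from a suitable average of $|S_a(u_0)|^2$.

Section~\ref{S:Notation} contains notation and basic estimates. Theorem~\ref{T1} is proved in Section~\ref{S:direct}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S:inverse}.

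\section{Notation and preliminary results}\label{S:Notation}

We use the unitary Fourier transform $\F g=\hat g$, the pairing $\langle g,h\rangle=\int g\bar h$, and $D=-i\partial_x$. We set $\|g\|_{H^{k,\alpha}}=\|\langle D\rangle^k\langle x\rangle^\alpha g\|_{L^2}$ and $\cH=H^{0,\frac12}$. Thus $\|g\|_{H^{1,1}}\sim\|g\|_{H^1}+\|xg\|_{H^1}$. For dyadic $K\geq2$, $P_K$ is a smooth Littlewood--Paley projection to $\frac K2\leq|\xi|\leq2K$, and $P_K^\pm$ is its part in $\pm\xi>0$. We write $P_{>1}=\sum_{K\geq2}P_K=1-P_{\leq1}$.

Splitting a short-range $a$ according to the size of $|a|$, we fix a decomposition
\[
a=a_1+a_2,\qquad a_1\in L^1,\qquad a_2\in L^p\cap L^\infty,\qquad 2\leq p<\infty.
\]
If $a$ is bounded we take $a_1=0$. Implicit constants may depend on $p$ and on these norms of $a_1$ and $a_2$.

On a time interval $I$, let $X(I)=L_t^\infty L_x^2\cap L_t^4L_x^\infty$ and $Y(I)=L_t^1L_x^2+L_t^{4/3}L_x^1$. We use the dispersive estimate $\|e^{it\Delta}\|_{L^1\to L^\infty}\lesssim|t|^{-\frac12}$, the Strichartz estimate (see \cite{Cazenave})
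\begin{equation}\label{strichartz}
\|v\|_{X(I)}\lesssim\|v(t_0)\|_{L^2}+\|(i\partial_t+\Delta)v\|_{Y(I)},\qquad t_0\in I,
\end{equation}
and the local smoothing estimate (see \cite{KPV})
\begin{equation}\label{smoothing}
\|e^{it\Delta}\psi\|_{L_x^\infty L_t^2}\lesssim\||\xi|^{-\frac12}\hat\psi\|_{L^2}.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{holder}
\|(1+|a|)Av\|_{Y(I)}\lesssim\bigl(\|A\|_{L_t^1L_x^\infty}+\|A\|_{L_t^2L_x^\infty}\bigr)\|v\|_{X(I)}.
\end{equation}
We also recall the identity
\begin{equation}\label{galilean}
e^{it\Delta}x=(x+2it\partial_x)e^{it\Delta}.
\end{equation}

\begin{lemma}\label{L:basic}
If $\eps=\|u_0\|_{H^{1,1}}$ is small, then \eqref{nls} has a unique solution in the class of Theorem~\ref{T1}. With $f(t)=e^{-it\Delta}u(t)$, we have
\begin{gather}
\|u(t)\|_{H^1}\lesssim\eps,\qquad\|xu(t)\|_{L^2}+\|xf(t)\|_{L^2}\lesssim\eps\langle t\rangle,\label{crude}\\
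\|u(t)-u(t')\|_{L^2}\lesssim\eps|t-t'|^{\frac12},\qquad\|u(t)-u(t')\|_{L^\infty}\lesssim\eps|t-t'|^{\frac14}.\label{time-holder}
\end{gather}
Moreover, $xu\in X(I)$ for bounded $I$, and
\begin{equation}\label{xu}
(i\partial_t+\Delta)(xu)=2\partial_xu+(1+a)|u|^2xu.
\end{equation}
Finally, for $v\in\{u,xu\}$ and $0<t\leq4$,
\begin{equation}\label{short-time}
t^{-1}\|v(t)-v(0)\|_{H^{-1}}+t^{-\frac12}\|v(t)-v(0)\|_{L^2}+t^{-\frac14}\|v\|_{L^4([0,t];L^\infty)}\lesssim\eps.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{strichartz} and \eqref{holder}, the contraction principle gives a unique solution on a unit interval for data small in $L^2$. If $a_1,a_2\in C_c^\infty$, the standard $H^1$ theory \cite{Cazenave} gives conservation of mass and energy, and $\frac d{dt}\|xu\|_{L^2}\leq2\|\partial_xu\|_{L^2}$. Since
\[
\int(1+|a|)|u|^4\lesssim\|u\|_{L^2}^2\|u\|_{H^1}^2,
\]
this and \eqref{galilean} yield global existence and \eqref{crude}. In general, approximate $a_1$ in $L^1$, and $a_2$ boundedly and almost everywhere, by functions in $C_c^\infty$. By \eqref{strichartz}, \eqref{holder} and dominated convergence, the solutions converge in $X$ on successive unit intervals. So global existence and \eqref{crude} persist.

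As $L^1\subset H^{-1}$, the equation gives $\|\partial_tu\|_{H^{-1}}\lesssim\eps$. Interpolation with \eqref{crude} proves \eqref{time-holder}. Applying \eqref{strichartz} and \eqref{holder} to $R\arctan(x/R)u$ and letting $R\to\infty$, we obtain $xu\in X(I)$, with $\|xu\|_{X([0,4])}\lesssim\eps$.

For $v\in\{u,xu\}$, the same estimates show that $v(s)-e^{is\Delta}v(0)$ is $\cO(\eps t^{\frac12})$ in $X([0,t])$. Since $\|v(0)\|_{H^1}\lesssim\eps$, this bounds the last two terms of \eqref{short-time}. The first is bounded by Duhamel's formula, because $\|(1+a)|u|^2v\|_{L^1}\lesssim\|v\|_{L^\infty}$ and $\|v\|_{L^1([0,t];L^\infty)}\lesssim\eps t$.
\end{proof}

The next lemma collects the usual estimates for the constant-coefficient term; cf.\ \cite{HN}.

\begin{lemma}\label{L:cubic}
Let $0<\beta<\frac12$, $\alpha=\frac12+\beta$, $t\geq1$ and $u=e^{it\Delta}f$. Then
\begin{align*}
\|u\|_{L^\infty}&\lesssim t^{-\frac12}\bigl(\|\hat f\|_{L^\infty}+t^{-\frac\beta4}\|f\|_{H^{0,\alpha}}\bigr),\\
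\|e^{-it\Delta}(|u|^2u)\|_{H^{0,\alpha}}&\lesssim\|u\|_{L^\infty}^2\|f\|_{H^{0,\alpha}},\\
\|\F e^{-it\Delta}(|u|^2u)-\tfrac1{2t}|\hat f|^2\hat f\|_{L^\infty}&\lesssim t^{-1-\frac\beta4}\|f\|_{H^{0,\alpha}}^3.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal M=\F e^{ix^2/4t}\F^{-1}$ and $g=\mathcal M\hat f$. Then
\[
u(x)=(2it)^{-\frac12}e^{\frac{ix^2}{4t}}g(\tfrac x{2t})\qtq{and}\F e^{-it\Delta}(|u|^2u)=\tfrac1{2t}\mathcal M^{-1}(|g|^2g).
\]
The operator $\mathcal M$ is unitary on $H^\alpha$. Since $|e^{ix^2/4t}-1|\lesssim(x^2/t)^{\beta/4}$, Cauchy--Schwarz gives $\|\mathcal M^{\pm1}-1\|_{H^\alpha\to L^\infty}\lesssim t^{-\beta/4}$. All three claims now follow from $\||g|^2g\|_{H^\alpha}\lesssim\|g\|_{L^\infty}^2\|g\|_{H^\alpha}$.
\end{proof}

\section{The Direct Problem}\label{S:direct}

In this section $\tau=\frac1{4t}$, and
\[
\beta=\tfrac1{80p},\qquad\alpha=\tfrac12+\beta,\qquad\delta=\tfrac\beta{24},\qquad\nu=\tfrac\beta8.
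\]
Fix $\chi\in C_c^\infty((\frac1{16},\frac12))$ equal to one on $[\frac18,\frac14]$, so that $\chi(T\tau)=1$ for $t\in[T,2T]$. Define
\[
\Lambda_t[f_1,f_2,f_3]=e^{-it\Delta}\bigl(a_2\,e^{it\Delta}f_1\,\overline{e^{it\Delta}f_2}\,e^{it\Delta}f_3\bigr).
\]

\begin{lemma}[Trilinear estimate]\label{L:trilinear}
Uniformly for $T\geq1$ and $\omega\in\R$,
\[
\biggl\|\int\chi(T\tau)e^{i\omega\tau}\Lambda_t[f_1,f_2,f_3]\,dt\biggr\|_{\cH}\lesssim T^{-\frac1{4p}}\prod_{j=1}^3\|f_j\|_{L^1\cap\cH}.
\]
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma we may assume that $a_2$ has compact support. Insert the kernel $(4\pi it)^{-\frac12}e^{i\tau(y-z)^2}$ of $e^{it\Delta}$ four times. The resulting phase is $\tau(\Psi+\omega)$, where
\[
\Psi=(y-z_1)^2-(y-z_2)^2+(y-z_3)^2-(y-z_0)^2.
\]
The resulting factor $t^{-2}$ cancels against $|dt|=4t^2|d\tau|$. After integration in $\tau$, the function to be estimated is bounded at $z_0$ by a multiple of
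\[
\iiint\mathcal K\prod_{j=1}^3|f_j(z_j)|\,dz_j,\qquad\mathcal K(z_0,z_1,z_2,z_3)=\frac1T\int|a_2(y)|\Bigl\langle\frac{\Psi+\omega}T\Bigr\rangle^{-2}dy.
\]

Let $\zeta=z_0-z_1+z_2-z_3$. We claim that
\begin{equation}\label{kernel}
\mathcal K\lesssim|\zeta|^{-1}\qtq{and}\int\mathcal K\,dz_j\lesssim T^{-\frac1{2p}}\qtq{for}j=0,1,2,3.
\end{equation}
The first bound holds because $\Psi$ is affine in $y$ with slope $2\zeta$. For the second, write $\Psi+\omega=\pm[(y-z_j)^2-q(y)]$, where $q$ is a monic quadratic polynomial independent of $z_j$. Since $\int\langle z^2-\lambda\rangle^{-2}dz\lesssim\langle\lambda\rangle^{-\frac12}$, we have
\[
\int\mathcal K\,dz_j\lesssim\int\frac{|a_2(y)|\,dy}{(T+|q(y)|)^{1/2}}\leq\|a_2\|_{L^p}\|(T+|q|)^{-\frac12}\|_{L^{p'}}.
\]
The set $\{|q|\leq\lambda\}$ has measure at most $4\lambda^{\frac12}$, and $p'>1$. Hence
\[
\int(T+|q|)^{-\frac{p'}2}dy\lesssim\sum_{n\geq0}(2^nT)^{\frac{1-p'}2}\lesssim T^{\frac{1-p'}2},
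\]
which proves \eqref{kernel}.

Now use $\langle z_0\rangle^{\frac12}\lesssim|\zeta|^{\frac12}+\sum_{j=1}^3\langle z_j\rangle^{\frac12}$. By \eqref{kernel}, $\||\zeta|^{\frac12}\mathcal K\|_{L^2_{z_0}}\lesssim T^{-\frac1{4p}}$. So Minkowski's inequality bounds the contribution of $|\zeta|^{\frac12}$ by $T^{-\frac1{4p}}\prod\|f_j\|_{L^1}$. For the contribution of $\langle z_j\rangle^{\frac12}$, fix the other two input variables and apply Schur's test in $(z_0,z_j)$. This gives $T^{-\frac1{2p}}\|f_j\|_{\cH}$ times the $L^1$ norms of the other two inputs.
\end{proof}

Let $u$ and $f$ be as in Lemma~\ref{L:basic}. For $T_*\geq1$, put
\[
\eta=\eta(T_*)=\eps+\sup_{1\leq t\leq T_*}\bigl\{\|\hat f(t)\|_{L^\infty}+t^{-\delta}\|f(t)\|_{H^{0,\alpha}}\bigr\}.
\]
By \eqref{crude} and interpolation, $f$ is continuous in $H^{0,\alpha}\subset L^1$. Thus $\eta$ is continuous, and $\eta(1)\lesssim\eps$. By Lemma~\ref{L:cubic},
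\begin{equation}\label{boot}
\|u(t)\|_{L^\infty}\lesssim\eta t^{-\frac12},\qquad\|e^{-it\Delta}(|u|^2u)\|_{H^{0,\alpha}}\lesssim\eta^3t^{\delta-1}\qtq{for}1\leq t\leq T_*.
\end{equation}

\begin{lemma}\label{L:rough}
Suppose that $\eta$ is sufficiently small. Let $1\leq T\leq T'\leq\min\{2T,T_*\}$, and let $\Pi$ be multiplication by the indicator function of $[-T^4,T^4]$. Then
\[
\biggl\|\Pi\int_T^{T'}e^{-it\Delta}(a|u|^2u)\,dt\biggr\|_{H^{0,\alpha}}\lesssim\eta^3T^{-\beta}.
\]
\end{lemma}

\begin{proof}
Define
\[
Q(T')=\sup_{I,\omega}\biggl\|\Pi\int_Ie^{i\omega\tau}e^{-it\Delta}(a|u|^2u)\,dt\biggr\|_{\cH},
\]
where $I$ ranges over subintervals of $[T,T']$ and $\omega$ over $\R$. As $(1+|a|)|u|^3\in L_t^\infty L_x^1$, the dispersive estimate shows that $Q$ is continuous with $Q(T)=0$, and that $\Pi f$ is Lipschitz in $\cH$. Put $M=Q(T')+\eta T^\delta$ and $L=\log(2T)$. We will show that
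\begin{equation}\label{Q}
Q(T')\lesssim T^{-\frac1{4p}}L^{\frac92}M^3\lesssim T^{-10\beta}M^3.
\end{equation}
Granting this, the ratio $\lambda=Q/(\eta T^\delta)$ satisfies $\lambda\lesssim\eta^2(1+\lambda)^3$, so $\lambda\leq1$ by continuity. Then $Q\lesssim\eta^3T^{3\delta-10\beta}$. The lemma follows, since $\|\Pi g\|_{H^{0,\alpha}}\lesssim T^{4\beta}\|\Pi g\|_{\cH}$.

To prove \eqref{Q}, fix $I$ and $\omega$.

\emph{The contribution of $a_1$.} Up to a constant, this contribution is the function $z\mapsto\int a_1(y)k_y(z-y)\,dy$, where
\[
k_y(z)=\int_It^{-\frac12}e^{-i\tau z^2}G_y(t)\,dt,\qquad G_y(t)=e^{i\omega\tau}|u|^2u(t,y).
\]
Cauchy--Schwarz gives $\|k_y\|_{L^\infty}\lesssim\|G_y\|_{L^2(I)}$. Plancherel's theorem in the dual variables $\tau$ and $z^2$ gives $\||z|^{\frac12}k_y\|_{L^2}\lesssim T^{\frac12}\|G_y\|_{L^2(I)}$. Splitting at $|z|=T^{\frac12}$, we get $\|k_y\|_{L^2}\lesssim T^{\frac14}\|G_y\|_{L^2(I)}$. Therefore
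\[
\|k_y(\cdot-y)\|_{\cH}\lesssim\bigl(T^{\frac12}+T^{\frac14}|y|^{\frac12}\bigr)\|G_y\|_{L^2(I)}.
\]
By \eqref{boot}, $\|G_y\|_{L^2(I)}\lesssim\eta^3T^{-1}$. Applying \eqref{strichartz} and \eqref{holder} to \eqref{xu}, and using \eqref{crude} and \eqref{boot}, we find $\|xu\|_{X(I)}\lesssim\eps T$. So
\[
|y|^{\frac12}\|G_y\|_{L^2(I)}\lesssim\eta^{\frac52}T^{-\frac54}\|xu\|_{L^1(I;L^\infty)}^{\frac12}\lesssim\eta^3T^{-\frac38}.
\]
The contribution of $a_1$ is thus $\cO(\eta^3T^{-\frac18})$, which suffices because $p\geq2$.

\emph{Regularity of the profile in time.} Regard $1_If$ as a function of $\tau\in\R$. Its support has length at most $T^{-1}$. Set
\[
F(\sigma)=\tfrac1{2\pi}\int e^{-i\sigma\tau}\,1_I\Pi f\,d\tau.
\]
Clearly $\|F(\sigma)\|_{\cH}\lesssim M/T$. Next integrate by parts, using $i\partial_tf=e^{-it\Delta}[(1+a)|u|^2u]$. The boundary terms and the term $|u|^2u$ contribute $\cO(\eta T^\delta/|\sigma|)$ by \eqref{boot}. The term $a|u|^2u$ contributes $\cO(Q(T')/|\sigma|)$. Hence
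\[
\|F(\sigma)\|_{\cH}\lesssim M(T+|\sigma|)^{-1}.
\]
Let $f^\sharp(\tau)=\int_{|\sigma|\leq T^8}e^{i\sigma\tau}F(\sigma)\,d\sigma$. Since $\|\Pi g\|_{L^1}\lesssim L^{\frac12}\|g\|_{\cH}$, we have
\begin{equation}\label{wiener}
\int_{|\sigma|\leq T^8}\|F(\sigma)\|_{L^1\cap\cH}\,d\sigma\lesssim ML^{\frac32}.
\end{equation}
By \eqref{crude}, $\|(1-\Pi)f\|_{L^2}\lesssim\eps T^{-3}$ on $I$. Together with Plancherel's theorem, this gives
\begin{equation}\label{sharp-error}
\|1_If-f^\sharp\|_{L_\tau^2L^2}\lesssim MT^{-\frac72}.
\end{equation}

\emph{The contribution of $a_2$.} This equals
\[
\Pi\int\chi(T\tau)e^{i\omega\tau}\Lambda_t[1_If,1_If,1_If]\,dt.
\]
If all three inputs are replaced by $f^\sharp$, it is $\cO(T^{-\frac1{4p}}L^{\frac92}M^3)$ in $\cH$. This follows from \eqref{wiener} and Lemma~\ref{L:trilinear}, applied with $\omega+\sigma_1-\sigma_2+\sigma_3$ in place of $\omega$.

For the error, the dispersive estimate bounds $\Lambda_t$ in $L^2$ by $t^{-1}$ times the $L^2$ norm of any one input and the $L^1$ norms of the other two. Both $1_If$ and $f^\sharp$ are $\cO(ML^{\frac32})$ in $L^1$. By \eqref{sharp-error} and $|dt|\sim T^2|d\tau|$, the error is $\cO(M^3L^3T^{-3})$ in $L^2$. After applying $\Pi$ it is $\cO(M^3L^3T^{-1})$ in $\cH$. This proves \eqref{Q}.
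\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $\eta=\eta(T_*)$ is small. For $1\leq T\leq t\leq\min\{2T,T_*\}$, write $f(t)=f(T)-i\mathcal C(t)-i\mathcal A(t)$, where
\[
\mathcal C(t)=\int_T^te^{-is\Delta}(|u|^2u)\,ds,\qquad\mathcal A(t)=\int_T^te^{-is\Delta}(a|u|^2u)\,ds.
\]
By \eqref{boot} and \eqref{crude},
\[
\|\mathcal C(t)\|_{H^{0,\alpha}}\lesssim\eta^3T^\delta\qtq{and}\|(1-\Pi)f(t)\|_{H^{0,\alpha}}\lesssim\eps T^{-1+4\beta}\leq\eps T^{-\frac12}.
\]
Estimating $\Pi\mathcal A$ by Lemma~\ref{L:rough}, we obtain
\[
\|f(t)\|_{H^{0,\alpha}}\leq\|f(T)\|_{H^{0,\alpha}}+C\eta^3T^\delta+C\eps T^{-\frac12}.
\]
Summation over dyadic $T$ gives $\|f(t)\|_{H^{0,\alpha}}\lesssim(\eps+\eta^3)t^\delta$ on $[1,T_*]$.

Next, express $(1-\Pi)\mathcal A$ through $f$ and $\mathcal C$, and use $\|(1-\Pi)g\|_{L^1}\lesssim T^{-4\beta}\|g\|_{H^{0,\alpha}}$. With Lemma~\ref{L:rough}, this gives
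\begin{equation}\label{A-bound}
\|\hat{\mathcal A}(t)\|_{L^\infty}\lesssim\|\mathcal A(t)\|_{L^1}\lesssim(\eps+\eta^3)T^{-\beta}.
\end{equation}
Define
\begin{equation}\label{def:B}
B(t)=\int_0^t|\hat f(s)|^2\tfrac{ds}{2s+1}\qtq{and}w(t)=e^{iB(t)}\hat f(t).
\end{equation}
By Lemma~\ref{L:cubic} and $\frac\beta4-3\delta=\nu$,
\[
i\partial_tw=e^{iB}\partial_t\hat{\mathcal A}+\cO(\eta^3t^{-1-\nu})
\]
uniformly in $\xi$. We integrate the first term by parts, using \eqref{A-bound} and $|\partial_tB|\lesssim\eta^2/t$. The result is
\begin{equation}\label{w-cauchy}
\|w(t)-w(T)\|_{L^\infty}\lesssim(\eps+\eta^3)T^{-\nu}.
\end{equation}
Since $|w|=|\hat f|$, another dyadic summation proves $\eta\lesssim\eps+\eta^3$. By continuity, $\eta(T_*)\lesssim\eps$ for all $T_*$ if $\eps$ is small. The decay of $u$ follows from \eqref{boot} and \eqref{crude}, and \eqref{modified} follows from \eqref{w-cauchy}.
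\end{proof}

\section{The Inverse Problem}\label{S:inverse}

We begin with the behavior of $S_a(u_0)$ at high frequencies for an arbitrary $u_0\in\mathcal B_a$. Powers of $\eps\leq1$ are omitted unless they are needed.

Let $V=(1+a)|u_0|^2$, so that $\langle x\rangle^2V\in L^1$. Define
\[
\Phi_\pm(y)=\int_{\pm(x-y)>0}V(x)\,dx,\qquad\Gamma_\pm g(z)=\tfrac12\int_{\pm(y-z)>0}V(\tfrac{y+z}2)g(y)\,dy.
\]
The substitution $z=2x-y$ shows that
\begin{equation}\label{Gamma}
\F[\Gamma_\pm g](\xi)=\tfrac1{\sqrt{2\pi}}\iint_{\pm(y-x)>0}e^{i\xi(y-2x)}V(x)g(y)\,dx\,dy.
\end{equation}
Consequently, for $\pm\xi>0$,
\begin{equation}\label{resolvent}
\F\bigl[V\,(e^{i|\xi||\cdot|}*g)\bigr](\xi)=\F[(\Phi_\pm+\Gamma_\pm)g](\xi).
\end{equation}

Fix a smooth $\theta$ supported in $\frac18\leq|\xi|\leq8$ and equal to one on $\frac14\leq|\xi|\leq4$. For large $N$ we put
\[
u_{0,N}=\theta(D/N)u_0,\qquad T=N^{4/\nu},\qquad\ell=N^{-2},\qquad E=\hat f(T)-\hat u_0.
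\]

\begin{proposition}[Structure of $S_a$ at high frequency]\label{P:Sa}
Let $a$ be short-range and $u_0\in\mathcal B_a$. With $B$ as in \eqref{def:B},
\begin{equation}\label{Sa1}
S_a(u_0)=e^{iB(T)}(\hat u_0+E)+\cO(N^{-4})\qtq{in}L^\infty.
\end{equation}
For every interval $J\subset\pm[\frac N2,2N]$,
\begin{equation}\label{Sa2}
\|E\|_{L^2(J)}\lesssim N^{-\frac53}+|J|^{\frac12}N^{-2}.
\end{equation}
If $\psi\in H^{0,1}$ and $\hat\psi$ is supported in $\pm[\frac N2,2N]$, then
\begin{equation}\label{Sa3}
\begin{aligned}
\langle E,\hat\psi\rangle&=\bigl\langle\xi^{-2}\F[Vu_0]-i|\xi|^{-1}\F[(\Phi_\pm+\Gamma_\pm)u_{0,N}],\hat\psi\bigr\rangle\\
&\quad+\cO\bigl(N^{-\frac{21}{10}}\|\psi\|_{H^{0,1}}+N^{-\frac52}\|a_1\|_{L^1}\|\hat\psi\|_{L^1}\bigr).
\end{aligned}
\end{equation}
\end{proposition}

The proof uses the fact that a fast free wave soon leaves the bulk of the solution. Let $U(t,x)=|u(t,x)|+|u(t+\ell,x)|$.

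\begin{lemma}\label{L:fast}
Let $K\geq1$ and $h=e^{it\Delta}\psi$, where $\|\psi\|_{H^{0,1}}\leq1$ and $\hat\psi$ is supported in $|\xi|\geq\frac K2$. For $\ell\leq t_1\leq1$,
\begin{align}
\|(1+|a|)U^2h\|_{Y([0,T])}&\lesssim K^{-\frac34}\log N,\label{fast1}\\
\int_{t_1}^T\!\!\int(1+|a|)U^2|h|^2\,dx\,dt&\lesssim K^{-2}t_1^{-1}\log N,\label{fast2}\\
\|h(\cdot,x)\|_{L^2([t_1,\infty))}&\lesssim\langle x\rangle K^{-\frac32}t_1^{-1}.\label{fast3}
\end{align}
\end{lemma}

\begin{proof}
Write $\psi=K^{-1}\partial_x\psi_1$, where $\|\psi_1\|_{H^{0,1}}\lesssim1$. Put $h_1=e^{it\Delta}\psi_1$ and $h_2=e^{it\Delta}(x\psi_1)$. By \eqref{galilean},
\begin{equation}\label{escape}
|h|\leq(Kt)^{-1}\bigl(|x||h_1|+|h_2|\bigr).
\end{equation}
The waves $h,h_1,h_2$ are $\cO(1)$ in $L_t^\infty L_x^2$, and $\cO(K^{-\frac12})$ in $L_x^\infty L_t^2$ by \eqref{smoothing}. This already gives \eqref{fast3}. We also have $\|h_1(t)\|_{L^\infty}\lesssim t^{-\frac12}$. From Theorem~\ref{T1}, \eqref{crude} and $\|x|u|^2\|_{L^\infty}\leq\|\partial_x(x|u|^2)\|_{L^1}$, we get
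\begin{equation}\label{U}
\|U(t)\|_{L^\infty}\lesssim\eps\langle t\rangle^{-\frac12},\qquad\|\langle x\rangle U(t)\|_{L^2}+\|\langle x\rangle U^2(t)\|_{L^\infty}\lesssim\langle t\rangle.
\end{equation}

Consider first the bounded part $1+|a_2|$ of the coefficient. For $t\geq1$, \eqref{escape} and \eqref{U} give $\|Uh\|_{L_x^2}\lesssim K^{-1}t^{-\frac12}$, and hence $\|U^2h\|_{L_x^2}\lesssim(Kt)^{-1}$. For $t\leq1$ they give $\|U^2h\|_{L_x^2}\lesssim\min\{1,(Kt)^{-1}\}$. So the $L_t^1L_x^2$ norm of $U^2h$ is $\cO(K^{-1}\log(KT))$, which suffices for \eqref{fast1}. For $\ell\leq t_0\leq1$, \eqref{escape} and \eqref{short-time} give
\[
\|Uh\|_{L^2([t_0,2t_0]\times\R)}\lesssim(Kt_0)^{-1}\|\langle x\rangle U\|_{L^2([t_0,2t_0];L^\infty)}\lesssim K^{-1}t_0^{-\frac12}.
\]
Summing dyadically and adding the bound for $t\geq1$, we obtain this part of \eqref{fast2}.

For the part $|a_1|$, \eqref{escape} and \eqref{U} imply that for all $t_0>0$,
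\begin{equation}\label{sideways}
\sup_x\|U^2h\|_{L_t^2([t_0,\infty))}\lesssim K^{-\frac12}\min\Bigl\{\frac1{\langle t_0\rangle},\frac{\langle t_0\rangle}{Kt_0}\Bigr\}.
\end{equation}
Taking $t_0=t_1$ and pairing with $|h|$ completes the proof of \eqref{fast2}. Applying H\"older's inequality and \eqref{sideways} on $[0,K^{-1}]$ and on dyadic intervals $[t_0,2t_0]$, we find
\[
\sup_x\|U^2h\|_{L_t^{4/3}}\lesssim K^{-\frac34}+\sum_{K^{-1}\lesssim t_0\leq1}K^{-\frac32}t_0^{-\frac34}+\sum_{t_0\geq1}\frac{K^{-\frac12}t_0^{\frac14}}{K+t_0}\lesssim K^{-\frac34}.
\]
By Minkowski's inequality this bounds $a_1U^2h$ in $L_t^{4/3}L_x^1$, and \eqref{fast1} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Sa}]
Formula \eqref{Sa1} is \eqref{modified} at $t=T$. For the rest, let $m(\xi)=e^{-i\ell\xi^2}-1$. On $\frac N2\leq|\xi|\leq2N$ we have $|m|\sim1$ and $|m'|\lesssim N^{-1}$.

\emph{Step 1: A difference in time.} The function $v(t)=u(t+\ell)-u(t)$ solves
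\[
(i\partial_t+\Delta)v=G:=(1+a)(A_1v+A_2\bar v),
\]
where $A_1=|u(t)|^2+|u(t+\ell)|^2$ and $A_2=u(t)u(t+\ell)$. Note that $|A_1|+|A_2|\leq U^2$. The initial value is
\[
v(0)=m(D)u_0+\rho,\qquad\rho=-i\int_0^\ell e^{i(\ell-s)\Delta}[(1+a)|u|^2u](s)\,ds.
\]
By \eqref{crude} and \eqref{strichartz}, $\|\hat\rho\|_{L^\infty}\lesssim N^{-2}$ and $\|\rho\|_{L^2}\lesssim N^{-\frac32}$. By \eqref{short-time},
\begin{equation}\label{v0}
\|P_{\leq1}v(0)\|_{L^2}\lesssim N^{-2},\qquad\|P_Kv(0)\|_{H^{0,1}}\lesssim\min\{N^{-1},KN^{-2}\}.
\end{equation}

Write $v=v_L+v_R$, where $v_L=e^{it\Delta}P_{>1}v(0)$. Summing \eqref{fast1} over $K$ with the help of \eqref{v0}, we find
\[
\|(1+|a|)U^2v_L\|_{Y([0,T])}\lesssim N^{-\frac74}\log N.
\]
By \eqref{U}, we can divide $[0,T]$ into $\cO(1+\eps^2\log T)$ intervals on which $U^2$ is small in $L_t^1L_x^\infty\cap L_t^2L_x^\infty$. Applying \eqref{strichartz} and \eqref{holder} on these intervals in turn, we get
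\begin{equation}\label{vR}
\|v_R\|_{X([0,T])}\lesssim T^{C\eps^2}N^{-\frac74}\log N\lesssim N^{-\frac53},
\end{equation}
provided $\eps_0(a)$ is small enough. This is our last condition on $\eps_0$.

By \eqref{strichartz}, \eqref{holder} and the decay of $u$, we have $\|f(T+\ell)-f(T)\|_{L^2}\lesssim T^{-1}$. So $\F e^{-iT\Delta}v(T)=m\hat f(T)+\cO(T^{-1})$ in $L^2$. Duhamel's formula for $v$ now reads
\begin{equation}\label{mE}
mE=\hat\rho-i\F\int_0^Te^{-it\Delta}G\,dt+\cO(T^{-1})\qtq{in}L^2.
\end{equation}
The middle term equals $\F[e^{-iT\Delta}v_R(T)-v_R(0)]$. Thus \eqref{vR} proves \eqref{Sa2}.

\emph{Step 2: Freezing the coefficients.} Let $\psi$ be as in \eqref{Sa3}, with $\|\psi\|_{H^{0,1}}\leq1$. Put
\[
h=e^{it\Delta}\psi,\qquad W=e^{it\Delta}m(D)u_0,\qquad\tilde V=(1+a)u_0^2.
\]
We claim that
\begin{equation}\label{frozen}
\int_0^T\langle G,h\rangle\,dt=\int_0^\infty\langle2VW+\tilde V\overline W,h\rangle\,dt+\cO(N^{-\frac{21}{10}}).
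\end{equation}
We have $v_L-W=e^{it\Delta}[P_{>1}\rho-P_{\leq1}m(D)u_0]$, and the bounds on $\rho$ give $\|\rho\|_{H^{-1/2}}\lesssim N^{-\frac74}$. Also $|m(\xi)|\lesssim(|\xi|/N)^{\frac32}$. So \eqref{smoothing} gives, in the norm of $L_x^\infty L_t^2$,
\begin{equation}\label{three}
\|h\|\lesssim N^{-\frac12},\qquad\|W\|\lesssim N^{-\frac32},\qquad\|v_L-W\|\lesssim N^{-\frac74}.
\end{equation}
In particular, the last integral in \eqref{frozen} converges absolutely. Let $t_1=N^{-\frac89}$. We make five successive changes to the left side of \eqref{frozen}.
\begin{enumerate}
\item Replace $v$ by $v_L$. By \eqref{vR} and \eqref{fast1}, the error is $\cO(N^{-\frac53-\frac34}\log N)$.
\item Discard the interval $[t_1,T]$. There, by \eqref{fast2} and \eqref{v0},
\[
\|(1+|a|)^{\frac12}Uv_L\|_{L^2_{t,x}}\lesssim N^{-2}t_1^{-\frac12}\log^{\frac32}N.
\]
Using \eqref{fast2} for $h$ as well, we see that the error is $\cO(N^{-\frac{19}9}\log^2N)$.
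\item On $[0,t_1]$, replace $A_1$ by $2|u_0|^2$ and $A_2$ by $u_0^2$. By \eqref{time-holder} and \eqref{three}, the error is at most a multiple of
\[
t_1^{\frac14}\int_0^{t_1}\!\!\int(1+|a|)|v_L||h|\,dx\,dt\lesssim t_1^{\frac14}(t_1N^{-1}+N^{-2})\lesssim N^{-\frac{19}9}.
\]
\item Replace $v_L$ by $W$. Since $|\tilde V|=|V|\in L^1$, the error is $\cO(N^{-\frac94})$ by \eqref{three}.
\item Add the interval $[t_1,\infty)$. Since $\langle x\rangle V\in L^1$, the error is $\cO(N^{-3}t_1^{-1})=\cO(N^{-\frac{19}9})$ by \eqref{fast3} and \eqref{three}.
\end{enumerate}
As $\frac{19}9>\frac{21}{10}$, this proves \eqref{frozen}.

\emph{Step 3: Evaluation.} Let $\mathcal E=N^{-\frac52}(\|\psi\|_{L^2}+\|a_1\|_{L^1}\|\hat\psi\|_{L^1})$. In the definition of $\rho$, replace $(1+a)|u|^2u$ by $Vu_0$. By \eqref{time-holder}, used in $L^2$ for $1+a_2$ and in $L^\infty$ for $a_1$,
\begin{equation}\label{corner}
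\langle\hat\rho,\hat\psi\rangle=\langle m\xi^{-2}\F[Vu_0],\hat\psi\rangle+\cO(\mathcal E).
\end{equation}

Next put $b(\zeta)=\min\{1,\zeta^2/N^2\}$. Then $\int b|\hat u_0|\lesssim N^{-\frac12}$. Splitting $V$ into a part in $L^2$ and the part $a_1|u_0|^2\in L^1$, we deduce that
\begin{equation}\label{nonresonant}
N^{-2}\iint|\hat V(\xi\pm\zeta)|\,b(\zeta)|\hat u_0(\zeta)||\hat\psi(\xi)|\,d\zeta\,d\xi\lesssim\mathcal E.
\end{equation}
The same holds for $\tilde V$.

Insert a factor $e^{-\sigma t}$ in the right side of \eqref{frozen}, pass to Fourier variables, and integrate in $t$. We will let $\sigma\downarrow0$. The term containing $\overline W$ has denominator $\xi^2+\zeta^2+i\sigma$. Since $|m|\lesssim b$, it is $\cO(\mathcal E)$ by \eqref{nonresonant}. The other term is
\[
\frac{2i}{\sqrt{2\pi}}\iint\frac{\hat V(\xi-\zeta)\,m(\zeta)\hat u_0(\zeta)\overline{\hat\psi(\xi)}}{\xi^2-\zeta^2+i\sigma}\,d\zeta\,d\xi.
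\]
For $\xi$ in the support of $\hat\psi$,
\[
|m(\zeta)-m(\xi)\theta(\zeta/N)|\lesssim N^{-2}|\xi^2-\zeta^2|\,b(\zeta).
\]
Indeed, this follows from the mean value theorem if $\frac N4\leq|\zeta|\leq4N$, and otherwise $|\xi^2-\zeta^2|\gtrsim N^2$. By \eqref{nonresonant}, we may therefore replace $m(\zeta)\hat u_0(\zeta)$ by $m(\xi)\hat u_{0,N}(\zeta)$, with error $\cO(\mathcal E)$.

The multiplier $2i(\xi^2-\zeta^2+i\sigma)^{-1}$ in the variable $\zeta$ acts by convolution with $k^{-1}e^{ik|x|}$, where $k^2=\xi^2+i\sigma$ and $\Im k>0$. Letting $\sigma\downarrow0$ and using \eqref{resolvent}, we obtain
\[
\int_0^\infty\langle2VW+\tilde V\overline W,h\rangle\,dt=\bigl\langle m|\xi|^{-1}\F[(\Phi_\pm+\Gamma_\pm)u_{0,N}],\hat\psi\bigr\rangle+\cO(\mathcal E).
\]
Together with \eqref{mE}, \eqref{frozen} and \eqref{corner}, this is \eqref{Sa3} with the test function $\bar m\hat\psi$. Division of $\hat\psi$ by $\bar m$ changes the norms in the error term by at most a constant factor. So \eqref{Sa3} follows.
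\end{proof}

We can now prove the two uniqueness theorems.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Construction of $\mathcal G$.} Let $\mathcal D=\{\varphi:\hat\varphi\in C_c^\infty\}$. Fix a countable set $\mathcal D_0\subset\mathcal D$ of real functions that is dense in $C_0(\R;\R)$. For $g\in\mathcal D_0$ and an integer $j\geq1$, define
\[
\mu(\xi)=2+\sin(\xi/j),\qquad c=N^{-\frac{21}{20}},\qquad\mathcal P_N\varphi=c\bigl[e^{iNx}\mu(D)(g\varphi)-e^{-iNx}g\varphi\bigr].
\]
In this proof constants may depend on $g$. Since $\mu(D)$ is a combination of translations,
\begin{equation}\label{PN}
\|\mathcal P_N\varphi\|_{H^{1,1}}\lesssim N^{-\frac1{20}}\|\varphi\|_{H^{1,1}},\qquad\|\mathcal P_N\varphi\|_{L^1\cap L^\infty}\lesssim c\|\varphi\|_{H^{1,1}}.
\end{equation}
Let $\mathcal U(g,j,n)$ be the set of $u_0\in H^{1,1}$ for which there exist $N\geq n$ and $\varphi\in\mathcal D$ such that $\hat\varphi$ and $\widehat{g\varphi}$ are supported in $[-N^{\frac12},N^{\frac12}]$ and
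\begin{equation}\label{close}
\|u_0-\varphi-\mathcal P_N\varphi\|_{H^{1,1}}<N^{-3}\|u_0\|_{H^{1,1}}.
\end{equation}
This set is open. It is dense by \eqref{PN}, because it contains $\varphi+\mathcal P_N\varphi$ for each nonzero $\varphi\in\mathcal D$ and all large $N$.

The set of $u_0$ with no zero in $[-n,n]$ is also open and dense. For density, subtract $ze^{-x^2}$ from $\varphi\in\mathcal D$, where the small complex number $z$ avoids the smooth curve $e^{x^2}\varphi(x)$.

Let $\mathcal G$ be the intersection of all these sets, over $g\in\mathcal D_0$ and integers $j,n\geq1$. By Baire's theorem it is a dense $G_\delta$. It is invariant under multiplication by nonzero scalars, and its elements have no zeros.

\emph{The measurement.} Let $u_0\in\mathcal G\cap\mathcal B_a$, and fix $g$ and $j$. There is a sequence of pairs $(N,\varphi)$ as above with $N\to\infty$, and it does not depend on $a$. All limits in $N$ are taken along this sequence. By \eqref{PN} and \eqref{close},
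\begin{equation}\label{phi}
\varphi\to u_0\ \text{ in }H^{1,1},\qquad\|\varphi-u_0\|_{L^\infty}\lesssim c,\qquad\|u_{0,N}-\mathcal P_N\varphi\|_{H^{1,1}}\lesssim N^{-3}.
\end{equation}
Put $J_\pm=\pm N+[-N^{\frac12},N^{\frac12}]$ and
\[
\varrho(\xi)=\frac{1_{J_+}(\xi)}{\mu(\xi-N)}+1_{J_-}(\xi),\qquad\psi_\pm=\pm e^{\pm iNx}g\varphi,\qquad\psi=\psi_++\psi_-.
\]
The norms $\|\psi_\pm\|_{H^{0,1}}$ and $\|\hat\psi_\pm\|_{L^1}$ stay bounded. By \eqref{close}, $\varrho\hat u_0=c\hat\psi+\cO(N^{-3})$ in $L^2$. So \eqref{Sa1} and \eqref{Sa2} give
\begin{equation}\label{measure}
\int\varrho\,\bigl(|S_a(u_0)|^2-|\hat u_0|^2\bigr)\,d\xi=2c\Re\langle E,\hat\psi\rangle+\cO(N^{-\frac{10}3}).
\end{equation}
The error is $o(c^2/N)$, since $c^2/N=N^{-\frac{31}{10}}$.

We compute $\Re\langle E,\hat\psi\rangle$ up to $o(c/N)$ by applying \eqref{Sa3} to $\psi_+$ and $\psi_-$. The error in \eqref{Sa3} is $o(c/N)$. So are the errors $\cO(N^{-\frac52})$ and $\cO(cN^{-\frac32})$ made by replacing $|\xi|$ with $N$ in its two main terms. Three contributions remain.

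First, $\psi=2i\sin(Nx)g\varphi$, and $V$ and $g$ are real. Thus $\langle Vu_0,\psi\rangle$ would be purely imaginary if $\varphi$ were equal to $u_0$. By \eqref{phi},
\[
N^{-2}\Re\langle Vu_0,\psi\rangle=\cO(cN^{-2}).
\]

Second, $\sup_y|\int_{\pm(y-x)>0}e^{-2i\xi x}V(x)\,dx|\to0$ as $|\xi|\to\infty$, as one sees by approximating $V$ in $L^1$ by step functions. Since $\|u_{0,N}\|_{L^1}\lesssim c$, formula \eqref{Gamma} shows that the terms containing $\Gamma_\pm$ are $o(c/N)$.

Third, let $k=gu_0$. By \eqref{phi} and the Riemann--Lebesgue lemma,
\[
c^{-1}\langle\Phi_+u_{0,N},\psi_+\rangle\to\langle\Phi_+\mu(D)k,k\rangle,\qquad c^{-1}\langle\Phi_-u_{0,N},\psi_-\rangle\to\langle\Phi_-k,k\rangle.
\]
The numbers $\langle\Phi_\pm k,k\rangle$ are real. We conclude that
\[
\tfrac Nc\Re\langle E,\hat\psi\rangle\to\Im\langle\Phi_+\sin(D/j)k,k\rangle.
\]

\emph{Reconstruction.} As $j\to\infty$ we have $j\sin(D/j)k\to-ik'$ in $L^2$. Since $\Phi_+'=-V$,
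\[
\Im\langle-i\Phi_+k',k\rangle=-\tfrac12\int\Phi_+\,(|k|^2)'\,dx=-\tfrac12\int V|k|^2\,dx.
\]
Returning to \eqref{measure}, we obtain
\begin{equation}\label{reconstruction}
\int(1+a)|u_0|^4g^2\,dx=-\lim_{j\to\infty}\,\lim_{N\to\infty}\,jN^{\frac{31}{10}}\int\varrho\,\bigl(|S_a(u_0)|^2-|\hat u_0|^2\bigr)\,d\xi.
\end{equation}
Under the hypothesis of the theorem, the right side is the same for $a$ and $b$. Hence $\int(a-b)|u_0|^4g^2=0$ for all $g\in\mathcal D_0$, and by density for all real $g\in C_0$. Therefore $(a-b)|u_0|^4=0$ almost everywhere. As $u_0$ has no zeros, $a=b$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first remove the phase in \eqref{Sa1}. Let $\frac N2\leq|\xi|\leq2N$. By Section~\ref{S:direct} and Sobolev embedding, the profile $\hat f$ at time $t=N$ has $C^\beta$ norm $\cO(N^\delta)$. By \eqref{crude}, its $L^2$ norm on $\{|\xi|\geq\frac N4\}$ is $\cO(N^{-1})$. Averaging over an interval of length $N^{-1}$ and using \eqref{modified}, we get
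\[
|S_a(u_0)(\xi)|\lesssim N^{\delta-\beta}+N^{-\frac12}+N^{-\nu}\lesssim N^{-\nu}.
\]
Also $\|B(T)\|_{L^1(|\xi|\geq N/2)}\lesssim N^{-2}\log N$ by \eqref{crude}. Hence \eqref{Sa1} gives
\[
\|S_a(u_0)-\hat u_0-E\|_{L^1(\frac N2\leq|\xi|\leq2N)}\lesssim N^{-2-\nu}\log N.
\]
Recall that $a_1=0$, and note that $\|\hat\psi\|_{L^\infty}\lesssim\|\psi\|_{H^{0,1}}$. It follows that \eqref{Sa3} holds with $S_a(u_0)-\hat u_0$ in place of $E$, and with error $\cO(N^{-2-\kappa}\|\psi\|_{H^{0,1}})$ for some $\kappa>0$. The same is true for $b$.

We subtract the two expansions. From now on $V=(a-b)|u_0|^2\in L^1\cap L^\infty$, and $\Phi_\pm$, $\Gamma_\pm$ are formed with this $V$. For dyadic $N$, set
\[
R_N^\pm=P_N^\pm\bigl[Vu_0\mp\partial_x(\Phi_\pm u_{0,N})\mp\partial_x\Gamma_\pm u_{0,N}\bigr].
\]
Taking $\psi=D^2P_N^\pm\psi_0$ with arbitrary $\psi_0\in H^{0,1}$, we find by duality that
\[
\|\langle x\rangle^{-1}R_N^\pm\|_{L^2}\lesssim N^{-\kappa}\qtq{for}N\geq N_0,
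\]
where $N_0$ is large. Fix $2<r<\infty$ with $\frac12-\frac1r<\kappa$. We have $R_N^\pm=\theta(D/N)R_N^\pm$ and $\langle x\rangle^{-1}\lesssim\langle x-y\rangle\langle y\rangle^{-1}$. Young's inequality therefore gives $\|\langle x\rangle^{-1}R_N^\pm\|_{L^r}\lesssim N^{\frac12-\frac1r-\kappa}$. So $\sum_{N\geq N_0}R_N^\pm\in L^r_{\mathrm{loc}}$.

Let $P^\pm=\sum_{N\geq N_0}P_N^\pm$. We sum the three terms of $R_N^\pm$ separately. By the Mikhlin multiplier theorem, $P^\pm(Vu_0)\in L^r$.

By Young's inequality, $\Gamma_\pm$ maps $L^2$ to $L^r$. The Littlewood--Paley inequality then gives
\[
\biggl\|\sum_{N\geq N_0}P_N^\pm\partial_x\Gamma_\pm u_{0,N}\biggr\|_{L^r}^2\lesssim\sum_{N\geq N_0}N^2\|u_{0,N}\|_{L^2}^2\lesssim\|u_0\|_{H^1}^2.
\]

Finally,
\[
P_N^\pm\partial_x(\Phi_\pm u_{0,N})=\Phi_\pm P_N^\pm u_0'+[P_N^\pm\partial_x,\Phi_\pm]u_{0,N}.
\]
Since $\Phi_\pm$ is Lipschitz, the commutator is bounded on $L^r$ uniformly in $N$. By Bernstein's inequality $\|u_{0,N}\|_{L^r}\lesssim N^{-\frac12}$, so the commutator terms are summable in $L^r$.

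We conclude that $\Phi_\pm P^\pm u_0'\in L^r_{\mathrm{loc}}$ for both signs. The function $u_0'-P^+u_0'-P^-u_0'$ is bounded. Hence $u_0'\in L^r$ near every point at which $\Phi_+\Phi_-\neq0$. Since $\Phi_++\Phi_-=\int V$, the function $\Phi_+$ takes only the values $0$ and $\int V$ on $Z(u_0)$. The derivative of a Lipschitz function vanishes almost everywhere on each level set. Thus $(a-b)|u_0|^2=-\Phi_+'=0$ almost everywhere on $Z(u_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} L. Campos and J. B. Gonzalez, \emph{Recovery and stability of singular spatially-dependent coefficients in the NLS equation}, arXiv:2612.06492.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CM} G. Chen and J. Murphy, \emph{Recovery of the nonlinearity from the modified scattering map}, arXiv:2304.01455.

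\bibitem{CM2} G. Chen and J. Murphy, \emph{Stability of nonlinear recovery from scattering and modified scattering maps}, arXiv:2504.13795.

\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering}, J. Math. Phys. \textbf{36} (1995), 3902--3921.

\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Global recovery of a time-dependent coefficient for the wave equation from a single measurement}, arXiv:2002.11598.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{HLO} T. Helin, M. Lassas, and L. Oksanen, \emph{An inverse problem for the wave equation with one measurement and the pseudorandom noise}, arXiv:1011.2527.

\bibitem{KaPu} J. Kato and F. Pusateri, \emph{A new proof of long-range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{24} (2011), 923--940.

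\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KMV} R. Killip, J. Murphy, and M. Visan, \emph{The scattering map determines the nonlinearity}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2543--2557.

\bibitem{MZ} S. Masaki and Y. Zhao, \emph{High-velocity inverse scattering for nonlinear Schr\"odinger equations with spatially dependent nonlinearities}, arXiv:2606.01762.

\bibitem{MorStr} C. S. Morawetz and W. A. Strauss, \emph{On a nonlinear scattering operator}, Comm. Pure Appl. Math. \textbf{26} (1973), 47--54.

\bibitem{Murphy} J. Murphy, \emph{Recovery of a spatially-dependent coefficient from the NLS scattering map}, arXiv:2209.07680.

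\bibitem{Strauss} W. A. Strauss, \emph{Nonlinear scattering theory}, in Scattering Theory in Mathematical Physics, Reidel, 1974, 53--78.

\bibitem{Sun} Y. Sun, \emph{Recovery of Schr\"odinger nonlinearity from the large-data scattering behavior}, arXiv:2607.14080.

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Watanabe} M. Watanabe, \emph{Time-dependent method for non-linear Schr\"odinger equations in inverse scattering problems}, J. Math. Anal. Appl. \textbf{459} (2018), 932--944.

\bibitem{Weder} R. Weder, \emph{Inverse scattering for the nonlinear Schr\"odinger equation}, Comm. Partial Differential Equations \textbf{22} (1997), 2089--2103.

\bibitem{Xie} M. Xie, \emph{Inverse modified scattering for cubic NLS with a repulsive delta potential}, arXiv:2607.19613.

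\bibitem{Zhou} Y. Zhou, \emph{Cauchy problem of nonlinear Schr\"odinger equation with initial data in Sobolev space $W^{s,p}$ for $p<2$}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4683--4694.

\end{thebibliography}

\end{document}
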